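# Gessel's walks and Jacobi's cubic transformation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the generating function of Gessel's walks is algebraic. One elementary identity for Jacobi's cubic map $z\mapsto z(1+az^2)/(z^2+a)$ yields a closed formula for the series in all three variables. From it we obtain van Hoeij's explicit expressions and the exact degrees, including the degree 72 of the complete series. The proof is self-contained, and every calculation can be done by hand.

## 1. Introduction

A *Gessel walk* starts at $(0,0)$, takes its steps in $\{\rightarrow,\nearrow,\leftarrow,\swarrow\}$ and stays in $\mathbb N^2$. Let $Q(x,y)\in\mathbb Q[x,y][[t]]$ be the generating function in which a walk of length $n$ ending at $(i,j)$ has weight $x^iy^jt^n$. Classifying walks by their last step gives
$$
Q=1+t(x+xy)Q+t\,\frac{Q-Q(0,y)}{x}+t\,\frac{Q-Q(x,0)-Q(0,y)+Q(0,0)}{xy}.
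$$
With the *kernel* $K=xy-t(1+y)(1+x^2y)$, this reads
$$
KQ=xy-tQ(x,0)-t(1+y)Q(0,y)+tQ(0,0). \tag{1}
$$

We prove the following theorem, stated as in Bousquet-Mélou [4, Theorem 1].

**Theorem 1.** *Let $T$ be the unique power series in $t$ with constant term $1$ such that $T=1+256t^2T^3/(T+3)^3$, and let $Z=\sqrt T$.*

**(a)** *$Q(x,y)$ is algebraic of degree $72$ over $\mathbb Q(x,y,t)$.*

**(b)** *$Q(0,0)$ has degree $8$ over $\mathbb Q(t)$, and*
$$
Q(0,0)=\frac{32Z^3(3+3Z-3Z^2+Z^3)}{(1+Z)(Z^2+3)^3}.
$$

**(c)** *$Q(xt,0)$ is an even series in $t$ with coefficients in $\mathbb Q[x]$. It is cubic over $\mathbb Q(Z,x)$, and*
$$
Q(xt,0)=\frac{16T(U+UT-2T)\,M(U,Z)}{(1-T)(T+3)^3(U+Z)(U^2-9T+8TU+T^2-TU^2)},
$$
*where*
$$
\begin{aligned}
M(U,Z)={}&(T-1)^2U^3+Z(T-1)(T-16Z-1)U^2\\
&-TU(T^2+16ZT-82T-16Z+17)-ZT(T^2-18T+128Z+81),
\end{aligned}
$$
*and $U\in\mathbb Q[x][[t]]$ is the unique series with constant term $1$ such that*
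$$
16T^2(U^2-T)=x(U+UT-2T)(U^2-9T+8TU+T^2-TU^2).
$$

**(d)** *$Q(0,y)$ is cubic over $\mathbb Q(Z,y)$, and*
$$
Q(0,y)=\frac{16VZ^3(3+V+T-VT)\,N(V,Z)}{(T-1)(T+3)^3(1+V)^2(1+Z+V-VZ)^2},
$$
*where*
$$
\begin{aligned}
N(V,Z)={}&(Z-1)^2(T+3)V^3+(T-1)(T+2Z-7)V^2\\
&+(T-1)(T-2Z-7)V+(Z+1)^2(T+3),
\end{aligned}
$$
*and $V$ is the unique series with constant term $0$ such that*
$$
1-T+3V+VT=yV^2(3+V+T-VT).
$$

### Previous proofs

Kauers, Koutschan and Zeilberger [9] proved Gessel's conjectured formula for the coefficients of $Q(0,0)$ by computer. Bostan and Kauers [2] proved that $Q(x,y)$ is algebraic, by guessing very large polynomials and certifying them by computer. The expressions in Theorem 1 come from van Hoeij's appendix to [2]. Bostan, Kurkova and Raschel [3] proved algebraicity using analytic continuation and Weierstrass functions. Budd [7] recovered $Q(0,0)$ from a study of winding angles, also with elliptic functions.

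Bousquet-Mélou [4] gave the first elementary proof. The simplest proof we know of is that of Bernardi, Bousquet-Mélou and Raschel [1, Section 3], which uses Tutte's invariants. Both proofs have two stages. They first derive a cubic equation for $Q(x,0)$ or $Q(0,y)$ that contains three further unknown series in $t$. They then solve it by the theory of equations with one catalytic variable [6]. In [4], the passage from that equation to the formulas of Theorem 1 uses elimination, factorization and curve parametrization in Maple.

### What is new

Let $a=t^2+O(t^4)$ be the power series defined by $a=t^2(1-a)(1+3a)^3$, and put
$$
\mu=1-a,\qquad \lambda=\frac1{t(1+3a)}.
$$
Then
$$
a\lambda^2=1+2a-3a^2,\qquad a\lambda^3/\mu=1/t. \tag{2}
$$
Write $C=X^2+\lambda X-a$ and $D=1+\lambda X-aX^2$. Define series $X\in t\mathbb Q[x][[t]]$ and $Y\in t\mathbb Q[y][[t]]$ by
$$
x=\frac{C}{XD},\qquad y=\frac{Y(1+aY)^2}{(Y+a)^2}, \tag{3}
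$$
and set
$$
F(x)=\frac{X}{D^2},\qquad G(y)=\frac{a^2(1+Y)^3}{(Y+a)(1+aY)^3}. \tag{4}
$$

**Theorem 2.** *Let $f=F(x)/F(0)$ and $g=G(y)/G(-1)$. Then*
$$
1+tx(1+y)\,Q(x,y)=\frac{xy\,g-t(1+y)f}{K}. \tag{5}
$$
*In particular $Q(x,y)$ is algebraic, and*
$$
1+txQ(x,0)=f,\qquad t^2(1+y)Q(0,y)=t^2Q(0,0)+\frac{y(1-g)}{1+y}. \tag{6}
$$

The new contribution is this form of the solution, built from the two products (4), and its direct proof in Section 2. That section is a complete proof of algebraicity. It needs no auxiliary unknown series, no theory of catalytic equations, no elimination and no analysis. It uses neither the group of the walk nor any substitution of kernel roots into $Q$. Section 3 rewrites (6) in van Hoeij's variables, and Section 4 finds the degrees without computing a minimal polynomial.

The proof verifies an explicit answer and is specific to this model, whereas the method of [1] applies to many models. We quote no result from the literature, but we owe it several ideas:

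- Verifying a candidate and invoking uniqueness is the strategy of [2].
- The coordinates (3) were found by rewriting van Hoeij's, and $a$ is the series $\tilde T$ of [4].
- The solution lives on a threefold cover of the curve $K=0$, as shown in [3]. We describe this cover by Jacobi's cubic transformation [8].
- The left side of (5) is suggested by the decoupling function of [1]. Divisibility by the kernel is used systematically in [5].

## 2. Proof of Theorem 2

Let $\mathbb F=\mathbb Q((t))$. We use a second kernel, of the same type as $K$:
$$
k=\lambda\mu XY-a(1+Y)(X^2+Y).
$$

### Step 1. The cubic transformation

**Lemma 3.** *Let $Y$ be an indeterminate and $X$ a root of $k$ in an algebraic closure of $\mathbb F(Y)$. Define $x,y,F,G$ by (3) and (4). Then $K=0$ and $xyG=(1+y)F$.*

*Proof.* Write $Y=p^2$ and $X=p/q$. For $z\in\{p,q\}$ put
$$
s_z=z+\frac1z,\qquad z_+=z+\frac az,\qquad z_-=az+\frac1z,\qquad \varphi(z)=\frac{z\,z_-}{z_+}.
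$$
The equation $k=0$ becomes
$$
a\,s_ps_q=\lambda\mu, \tag{7}
$$
which is symmetric in $p$ and $q$. Both $p$ and $q$ are transcendental over $\mathbb F$, so no denominator below vanishes. Expanding and using (7), we get
$$
p_+q_-=as_ps_q+\mu\Big(X-\frac aX\Big)=\frac{\mu C}{X},\qquad
p_-q_+=as_ps_q+\mu\Big(\frac1X-aX\Big)=\frac{\mu D}{X}.
$$
So (3) says that $x=\varphi(q)/\varphi(p)$ and $y=\varphi(p)^2$.

Next, by (2), then (7), and the identity $q_+q_-=\mu^2+as_q^2$,
$$
p\,p_-^2+\frac{p_+^2}{p}=a^2(p^3+p^{-3})+(1+2a)s_p=as_p(as_p^2+\lambda^2)=\frac{a^2s_p^3}{\mu^2}\,q_+q_- .
$$
Dividing by $p_+p_-$ gives the key identity
$$
\varphi(p)+\frac1{\varphi(p)}=\frac{a^2s_p^3}{\mu^2}\cdot\frac{q_+q_-}{p_+p_-}. \tag{8}
$$
Multiply (8) by the same identity with $p$ and $q$ exchanged. The result is
$$
\frac{(1+y)(1+x^2y)}{xy}=\frac{a^4(s_ps_q)^3}{\mu^4}=\frac{a\lambda^3}{\mu}=\frac1t,
$$
that is, $K=0$. Now divide (8) by $\varphi(q)$ instead, and use $q_+=\mu D/(Xp_-)$ and $q=p/X$:
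$$
\frac{1+y}{xy}=\frac{a^2s_p^3\,q_+^2}{\mu^2\,q\,p_+p_-}=\frac{a^2s_p^3}{p\,p_+\,p_-^3}\cdot\frac{D^2}{X}=\frac GF. \qquad\square
$$

### Step 2. Passing to power series

Work in the domain $\mathcal R=\mathbb Q[x,y]((t))$. An element of $\mathcal R$ whose lowest coefficient is a nonzero rational number is a unit. The equations (3) can be written
$$
X=\lambda^{-1}(a+xX-X^2-axX^3)+xX^2,\qquad Y=yV^2\quad\text{with } V=\frac{Y+a}{1+aY}.
$$
Since $\lambda^{-1}=t+O(t^3)$, iteration gives unique solutions $X\in t\mathbb Q[x][[t]]$ and $Y\in t\mathbb Q[y][[t]]$. They satisfy
$$
X=t^3+O(t^4),\qquad D=1+O(t^2),\qquad Y=O(t^4),\qquad V=t^2+O(t^4).
$$
Hence $X$, $D$, $Y+a$, $1+aY$ and $V$ are units, and $F,G\in\mathcal R$.

**Lemma 4.** *$K$ divides $W=xyG-(1+y)F$ in $\mathcal R$.*

*Proof.* First treat $X$ and $Y$ as indeterminates. The polynomial $k$ is irreducible in $\mathbb F[X,Y]$: as a quadratic in $X$, it has coprime coefficients and a discriminant of odd degree in $Y$. Through (3) and (4), $K$ and $W$ are rational functions whose denominators are products of $X$, $D$, $Y+a$ and $1+aY$. By Lemma 3, $k$ divides their numerators.

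Now substitute the series $X$ and $Y$. The denominators become units, so $k$ divides both $K$ and $W$ in $\mathcal R$. Moreover, since $\lambda-a/X=xD-X=x+O(t)$,
$$
\frac{k}{XV^2}=y\Big(\lambda-\frac aX\Big)-a\Big(\lambda y+\frac{yY}{X}+\frac{(1+Y)X}{V^2}\Big)=xy+O(t).
$$
This element divides $K=xy+O(t)$, so the quotient is $1+O(t)$, a unit. Thus $K$ is a unit multiple of $k$, and it divides $W$. $\square$

### Step 3. Identifying the quotient

Write $W=KH$ with $H\in\mathcal R$. Setting $x=0$ gives $H(0,y)=F(0)/t$. Setting $y=-1$ gives $H(x,-1)=G(-1)$. Both values are therefore equal to $h=H(0,-1)$, a nonzero element of $\mathbb F$. It follows that
$$
H=h\,\big(1+tx(1+y)\tilde Q\big)\qquad\text{for some }\tilde Q\in\mathcal R .
$$
Dividing $W=KH$ by $hK$ gives (5) with $\tilde Q$ in place of $Q$. This rearranges to
$$
K\tilde Q=xy-\frac{f-1}{x}-\frac{y(1-g)}{t(1+y)}. \tag{9}
$$
The last two terms lie in $\mathbb Q[x]((t))$ and $\mathbb Q[y]((t))$ respectively. Comparing with (1), we see that $K(Q-\tilde Q)$ contains no monomial divisible by $xy$. But $K=xy+O(t)$, so if $Q\ne\tilde Q$, the lowest coefficient of $K(Q-\tilde Q)$ would be a nonzero multiple of $xy$. Hence $Q=\tilde Q$, which proves (5).

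Setting $y=0$ in (9) gives the first formula of (6). Comparing (9) with (1) then gives the second. $\blacksquare$

## 3. The formulas of Theorem 1

This section is a change of variables. Put $T=(1+3a)/(1-a)$ and $Z=\sqrt T=1+O(t^2)$. Then
$$
a=\frac{T-1}{T+3},\qquad t\lambda=\frac{T+3}{4T},\qquad \lambda^2=\frac{16T}{(T-1)(T+3)},\qquad t^2=\frac{(T-1)(T+3)^3}{256\,T^3}. \tag{10}
$$
The last relation is the equation for $T$ in Theorem 1.

At $t=0$, the equations for $T$, $U$, $V$ reduce to $T=1$, $(U-1)(U+1-x(U-1))=0$ and $V(1-yV)=0$. Each prescribed constant term is a simple root, which gives the three uniqueness claims. Every step changes the abscissa by $\pm1$, so $Q(xt,0)$ lies in $\mathbb Q[x][[t^2]]$.

### The $x$-axis

Define
$$
u=\frac{2T}{1+T}\Big(1+\frac{2X}{\lambda}\Big)\in 1+t\mathbb Q[x][[t]],\qquad \ell(u)=u+uT-2T,
$$
$$
d(u)=u^2-9T+8Tu+T^2-Tu^2=(1-T)(u^2-T)+8T(u-1).
$$
Let $c=16T^2/(\lambda^2(1+T)^2)=T(T-1)(T+3)/(1+T)^2$. By (10),
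$$
\ell(u)=\frac{4TX}{\lambda},\qquad u^2-T=cC,\qquad 8T(u-1)=c\,(T+3)(1+a)(\mu+\lambda X).
$$
Hence $d(u)=c(T+3)\big((1+a)(\mu+\lambda X)-aC\big)=c(T+3)D$. In particular $F$ is proportional to $\ell(u)/d(u)^2$. At $x=0$ we have $C=0$, so $u=Z$, and there $\ell(Z)=Z(Z-1)^2$ and $d(Z)=8T(Z-1)$. Thus (3) and (4) become
$$
\frac xt=\frac{16T^2(u^2-T)}{\ell(u)\,d(u)},\qquad f=\frac{64Z^3\,\ell(u)}{d(u)^2}. \tag{11}
$$
So replacing $x$ by $xt$ turns $u$ into the series $U$ of Theorem 1.

We have $d(U)^2-64Z^3\ell(U)=(U-Z)M(U,Z)$, since both sides expand to
$$
\begin{aligned}
&(T-1)^2U^4-16T(T-1)U^3-2T(T^2-42T+9)U^2\\
&\qquad+\big(16T^2(T-9)-64Z^3(T+1)\big)U+T^2\big((T-9)^2+128Z\big).
\end{aligned}
$$
Therefore, by (6) and (11),
$$
Q(xt,0)=\frac{f(xt)-1}{t^2x}=-\frac{\ell(U)\,M(U,Z)}{16T^2t^2\,(U+Z)\,d(U)} .
$$
With $t^2$ taken from (10), this is the formula in (c).

At $x=0$ we have $U=Z$ and $M(Z,Z)=-32Z^3(3+3Z-3Z^2+Z^3)$. This gives the formula in (b), which can also be written
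$$
\theta:=1+2t^2Q(0,0)=\frac{T^2+6T-3}{4Z^3}. \tag{12}
$$

### The $y$-axis

Take $V=(Y+a)/(1+aY)$ as in Step 2, and put
$$
\alpha=(T+3)(V-a)=1-T+3V+VT,\qquad \beta=(T+3)(1-aV)=3+V+T-VT.
$$
Then $yV^2=Y=\alpha/\beta$, so $V$ is the series of Theorem 1. Also $1+y=(\alpha+V^2\beta)/(V^2\beta)$, and
$$
\alpha+V^2\beta=(1+V)\,m_0m_1,\qquad m_0=1-Z+V+VZ,\quad m_1=1+Z+V-VZ.
$$
The factors $1+V$ and $m_1$ are units. So at $y=-1$ we have $m_0=0$, that is, $V=(Z-1)/(Z+1)$ and $\beta=2(Z+1)$.

Since $(1+Y)/(1+aY)=(1+V)/(1+a)$ and $Y+a=(1-a^2)V/(1-aV)$, the series $G$ is proportional to $\beta(1+V)^3/V$. Normalizing at $y=-1$, we obtain
$$
y=\frac{\alpha}{V^2\beta},\qquad g=\frac{(T-1)\,\beta\,(1+V)^3}{16Z^3V}. \tag{13}
$$
Insert (12) and (13) into the second formula of (6):
$$
\begin{aligned}
&16Z^3V(\alpha+V^2\beta)\,t^2(1+y)\,Q(0,y)\\
&\quad=2(T^2+6T-3)V(\alpha+V^2\beta)+8Z^3V(\alpha-V^2\beta)-(T-1)\alpha\beta(1+V)^3 .
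\end{aligned}
$$
The right side equals $m_0^2N(V,Z)$. To check this, note that both are polynomials $P$ of degree 5 in $V$ satisfying $V^5P(1/V,-Z)=P(V,Z)$. So it suffices to compare the coefficients of $V^0$, $V^1$ and $V^2$. In both polynomials these are
$$
(T-1)^2(T+3),\qquad -(T-1)(T^2+10T+13+8Z^3),\qquad 8(2T^2-T+3)+8Z^3(T+3).
$$
Cancelling $m_0^2$ gives
$$
Q(0,y)=\frac{V\beta\,N(V,Z)}{16Z^3t^2\,(1+V)^2m_1^2}.
$$
By (10), this is the formula in (d).

## 4. The degrees

We use a standard fact. If $z$ is transcendental over a field $E$ and $r\in E(z)$ is a rational function of degree $m\geq1$, then $[E(z):E(r)]=m$.

### Degree 8

By (10), $t^2$ is a rational function of $Z$ of degree 8, and it is not a square in $\mathbb Q(Z)$. So $E=\mathbb Q(t,Z)$ has degree 16 over $\mathbb Q(t^2)$, and hence degree 8 over $\mathbb Q(t)$. Differentiating (10) and (12) gives
$$
t\frac{dZ}{dt}=\frac{Z(T-1)(T+3)}{(T-3)^2},\qquad \frac{d\theta}{dZ}=\frac{(T-3)^2}{4T^2},
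$$
and therefore
$$
t\frac{d\theta}{dt}=\frac{(T-1)(T+3)}{4Z^3}=\theta-\frac1Z. \tag{14}
$$
An algebraic extension of $\mathbb Q(t)$ is closed under $d/dt$, so $Z\in\mathbb Q(t,\theta)$. Thus $Q(0,0)$ generates $E$ over $\mathbb Q(t)$. This completes (b).

### Degree 3

By (11) and (13), $x/t$ and $y$ are rational functions of degree 3 of $u$ and $V$ respectively, with coefficients in $\mathbb Q(Z)$. There is no cancellation, because $\ell(\pm Z)\,d(\pm Z)\neq0$ and $a\ne0,\pm1$.

- At $u=Z$ and $u=-Z$ we have $x=0$, while $f$ equals $1$ and $-1$ respectively. So $f$ is not a rational function of $x$.
- At $V=(Z-1)/(Z+1)$ and $V=-1$ we have $y=-1$, while $g$ equals $1$ and $0$ respectively. So $g$ is not a rational function of $y$.

Since 3 is prime, $f$ generates the cubic extension $\mathbb Q(Z,u)$ of $\mathbb Q(Z,x/t)$, and $g$ generates the cubic extension $\mathbb Q(Z,V)$ of $\mathbb Q(Z,y)$. The same argument works with $\mathbb Q(Z)$ replaced by any algebraic extension of it. Since $t^2$ and $Q(0,0)$ lie in $\mathbb Q(Z)$, the formulas (6) now complete (c) and (d).

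### Degree 72

The series $u$ and $V$ are algebraically independent over $E$, because $x$ and $y$ are. So $L=E(u,V)$ has degree $8\cdot3\cdot3=72$ over $\mathbb Q(t,x,y)$. Put
$$
A=\frac fx=\frac1x+tQ(x,0),\qquad B=\frac{y\,g}{t(1+y)}.
$$
We have shown that $Q(0,0)$, $A$ and $B$ generate $L$ over $\mathbb Q(t,x,y)$. By (5),
$$
B-A=K\Big(Q+\frac1{tx(1+y)}\Big), \tag{15}
$$
so $Q\in L$. Let $\sigma$ be an embedding of $L$ into its algebraic closure that fixes $\mathbb Q(t,x,y)$ and $Q$. It suffices to prove that $\sigma$ is the identity, for then $Q$ generates $L$.

By (15), $\sigma A-A=\sigma B-B$. Call this element $\gamma$. It is algebraic over both $\mathbb Q(t,x)$ and $\mathbb Q(t,y)$, so it lies in the algebraic closure $\Omega$ of $\mathbb Q(t)$. (Otherwise $x$ and $y$ would both be algebraic over $\mathbb Q(t,\gamma)$.)

Let $\Pi(w)$ be the monic minimal polynomial of $A$ over $E(x)$. By the previous subsection, it is cubic and remains irreducible over $\Omega(x)$. The element $\sigma A=A+\gamma$ is a root of both $(\sigma\Pi)(w)$ and $\Pi(w-\gamma)$, so these two polynomials are equal.

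By (11), $x$ has three simple zeros as a function of $u$, namely $Z$, $-Z$ and $\infty$. They give the three $E(x)$-embeddings of $E(u)$ into $E((x))$, the first of which is the expansion of our series in powers of $x$. At the second zero $f=-1$, and at the third $f$ vanishes to order 3. So the roots of $\Pi$ in $E((x))$ are
$$
\frac1x+tQ(0,0)+O(x),\qquad -\frac1x+O(1),\qquad O(x^2).
$$
The roots of $\sigma\Pi$ in $\Omega((x))$ are obtained from these by applying $\sigma$ to the coefficients. They are also obtained by adding $\gamma$. Comparing the roots without a pole gives $\gamma=0$. Comparing the roots with residue 1 then gives $\sigma Q(0,0)=Q(0,0)$.

Thus $\sigma$ fixes $A$, $B$ and $Q(0,0)$, and so it is the identity. This proves (a) and completes the proof of Theorem 1. $\blacksquare$

## 5. Gessel's formula

Gessel's original conjecture also follows by hand. Let $\delta=t\,d/dt$ and $w=1/Z$, so that $w=\theta-\delta\theta$ by (14). From (10) we get $1-16t^2=-(T-3)^3(T+1)/(16T^3)$. Then
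$$
\delta\theta=3(1-16t^2)\,\delta w+16t^2w,
$$
because after division by $(T-1)(T+3)/(16Z^7)$ this reads $4T^2=3(T-3)(T+1)+(T+3)^2$.

Write $Q(0,0)=\sum_n b_nt^{2n}$, so that $\theta=1+2\sum_n b_nt^{2n+2}$ and $w=1-2\sum_n(2n+1)b_nt^{2n+2}$. Extracting the coefficient of $t^{2n+4}$ gives
$$
(n+2)(3n+5)\,b_{n+1}=4(2n+1)(6n+5)\,b_n .
$$
Since $b_0=1$, the number of Gessel walks of length $2n$ ending at the origin is
$$
b_n=16^n\,\frac{(5/6)_n(1/2)_n}{(5/3)_n(2)_n},
$$
where $(r)_n=r(r+1)\cdots(r+n-1)$.
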